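\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proof}{\noindent{\bf Proof. }}{\hfill$\Box$\medskip}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\norm}[1]{\Vert #1 \Vert}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\val}{\mathrm{val}}

\begin{document}
\title{Locality preserving CP maps on spin chains and their dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a locality preserving channel on a spin chain, generated by a single tensor of bond dimension $6$, that has no dilation to a quantum cellular automaton, whatever the dimension and the state of the ancillas. This answers a question of Piroli and Cirac. On $N$ sites, its distance from the channels with a dilation of range $R$ is $2-e^{-\Theta(N/R)}$, and no locality preserving channel of fixed range and local dimension has an exponent of larger order. We also construct a one-dependent process that no quantum circuit of finite depth produces. Finally, we answer a second question of Piroli and Cirac: a causal channel is always an affine combination of dilatable channels, but need not be a convex combination of dilatable and locality preserving ones.

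\textbf{Key words and phrases.} Completely positive maps, dilations, quantum cellular automata, matrix product operators, finitely dependent processes.
\end{abstract}

\section{Introduction}

The observables of a spin chain form a tensor product $\A$ of matrix algebras, one for each site of a line or a cycle. A channel is a unital completely positive (CP) map $\Phi$ on $\A$. It is \emph{causal} if it enlarges the support of every observable by at most a fixed distance, called its range. It is \emph{locality preserving} if, in addition, $\Phi(ab)=\Phi(a)\Phi(b)$ whenever the enlarged supports of $a$ and $b$ are disjoint. Thus a causal channel sends no signals over long distances, and a locality preserving one does not create correlations over long distances either. A causal automorphism is called a quantum cellular automaton (QCA). (Precise definitions are in Section~\ref{prel}.)

For automorphisms, causality implies a description in terms of local operations (\cite{SW}, \cite{ANW}). For a general channel, the natural description to look for is a dilation: one attaches an ancilla to every site, applies a QCA and discards the ancillas.

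Piroli and Cirac studied these dilations in \cite{PC}. They showed that a channel obtained from a QCA, with ancillas in a product state, has two properties. It is locality preserving, and it is a tensor network whose bond dimension does not depend on the number of sites. They showed by examples that neither property implies the other, and left open whether the two together characterize the dilatable channels. (In their notation, the question is whether $\mathrm{dQC}=\mathrm{LPQC}\cap\mathrm{tnQC}$.) They also asked whether the causal channels form the convex hull of the dilatable ones, or at least of the locality preserving ones.

We show that the answer to both questions is negative, already in dimension one. In Section~\ref{constr} we construct channels $\Phi_N$, on cycles of every length $N$, that are locality preserving of range $1$ and are generated by one repeated tensor. Our main result (Theorem~\ref{main}) is that
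$$\norm{\Phi_N-\Psi}\geq 2-2(15/16)^{\lfloor N/(3R+2)\rfloor}$$
for every channel $\Psi$ that has a dilation of range $R$. The notion of dilation here is much wider than the one in \cite{PC}. The ancillas may be infinite dimensional and entangled over arbitrary distances, and the automorphism may be replaced by a $^*$-homomorphism. On the infinite chain we also exclude dilations with decaying tails, such as those generated by local Hamiltonians. Proposition~\ref{sharp} shows that the order $N/R$ of the exponent is optimal.

The obstruction is a Bell inequality, and its use in this context has a history. For two parties, a channel that does not signal in one direction has a dilation with the same property (\cite{ESW}). Beckman, Gottesman, Nielsen and Preskill (\cite{BGNP}) showed that this fails when both directions are constrained. They used the box of Popescu and Rohrlich (\cite{PR}), which violates Tsirelson's bound (\cite{Ts}). Such a box, placed at two distant sites, is not locality preserving. The idea of spreading its output over all the sites in between, as a parity, appears in the work of Arrighi, Fargetton, Nesme and Thierry on probabilistic cellular automata (\cite{AFNT}), and we use it here. To generate the channels by a single tensor we replace the parity by a product in the symmetric group $S_3$ (see Remark~\ref{why}).

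Channels generated by a single tensor were recently studied by Stucchi, Cirac, Trivedi and Styliaris (\cite{SCTS}), who concentrate on those that have a local purification. Proposition~\ref{purif} shows that a purification generated by a single tensor need not exist. (For limitations of this kind on purifications of states, see \cite{DC}.)

The simplest locality preserving channels are those that discard their input and prepare a finitely dependent state. For them the dilation problem is a quantum version of an old problem in probability: is every stationary finitely dependent process a block factor of an independent sequence? Following the examples of \cite{AGKV}, the classical problem was answered negatively by Burton, Goulet and Meester (\cite{BGM}); see also the colourings of Holroyd and Liggett (\cite{HL}). The comparison of finitely dependent processes with quantum circuits of bounded depth arises in distributed computing (\cite{GKM}, \cite{Ak}). In Theorem~\ref{process} we give a one-dependent process on $\Z$ that no such circuit produces, even with infinite dimensional ancillas. It can be chosen so that every finite word has positive probability.

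The last section deals with the second question of \cite{PC}. Theorem~\ref{convex} answers it, and Theorem~\ref{affine} shows that the proposed description of the causal channels becomes correct when convex combinations are replaced by affine ones. For range $0$, results of this type are in \cite{Gu} and \cite{AS}.

\section{Preliminaries: Channels and dilations}\label{prel}

Unless stated otherwise, $\Lambda$ is the cycle $\Z_N$ or the line $\Z$, with the graph distance. For $X\subseteq\Lambda$ we write $X^r$ for the set of sites at distance at most $r$ from $X$. Let $S$ be a finite set with $d$ elements. For finite $X$ put $\A_X=\bigotimes_{i\in X}B(\ell^2(S))$, and let $\A$ be the $C^*$-algebra generated by all the $\A_X$. A function on $S^X$ is identified with the corresponding diagonal operator in $\A_X$.

A \emph{channel} is a unital CP map $\Phi:\A\rightarrow\A$. The distance $\norm{\Phi-\Psi}$ is the usual norm of a linear map. It is bounded by the completely bounded norm $\norm{\Phi-\Psi}_{cb}$ (the diamond distance), which is at most $2$.

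\begin{definition}
A channel $\Phi$ is causal of range $r$ if $\Phi(\A_X)\subseteq\A_{X^r}$ for all finite $X$. It is locality preserving of range $r$ if, in addition, $\Phi(ab)=\Phi(a)\Phi(b)$ whenever $a\in\A_X$, $b\in\A_Y$ and $X^r\cap Y^r=\emptyset$.
\end{definition}

In \cite{PC} locality preservation is defined in the Schr\"odinger picture and is shown to be equivalent to this factorization property.

\begin{definition}\label{mp}
A sequence of channels $\Phi_N$ on $\Z_N$, $N\geq1$, is generated by a single tensor of bond dimension $D$ if there are $D\times D$ matrices $M^{g,h}_{x,y}$ ($g,h,x,y\in S$) such that, for all $N$ and all $g,h,x,y\in S^N$,
$$\langle x|\,\Phi_N(|g\rangle\langle h|)\,|y\rangle=\Tr\big(M^{g_1,h_1}_{x_1,y_1}\cdots M^{g_N,h_N}_{x_N,y_N}\big).$$
\end{definition}

In particular, the Choi matrices of such channels are matrix product operators of bounded bond dimension, which is what the class tnQC of \cite{PC} requires of a causal channel.

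\begin{definition}\label{dil}
A dilation of a channel $\Phi$ is a quadruple $(\B,\pi,\rho,E)$, where $\B$ is a unital $C^*$-algebra, $\pi,\rho:\A\rightarrow\B$ are unital $^*$-homomorphisms and $E:\B\rightarrow\A$ is a unital CP map with $E\circ\rho=id$ and $E\circ\pi=\Phi$. Let $\delta(R)$ be the supremum of $\norm{\pi(a)\rho(b)-\rho(b)\pi(a)}$ over all finite $X$, all sites $j\notin X^R$ and all contractions $a\in\A_X$, $b\in\A_{\{j\}}$.
\begin{enumerate}
\item[(1)] The dilation has range $R$ if $\delta(R)=0$.
\item[(2)] It is quasi-local if $\Lambda=\Z$ and $\delta(R)\rightarrow0$ as $R\rightarrow\infty$.
\end{enumerate}
\end{definition}

The basic examples are as follows. Attach to each site a Hilbert space $K_i$ with a unit vector $\Omega_i$. Let $\B$ be generated by the algebras $\B_X=B(\bigotimes_{i\in X}(\ell^2(S)\otimes K_i))$, let $\rho(a)=a\otimes I$, and let $E$ be the compression by the vectors $\Omega_i$. If $\pi(\A_X)\subseteq\B_{X^R}$ for all $X$, we speak of a \emph{product dilation} of range $R$. If, moreover, the $K_i$ are finite dimensional and $\pi=\alpha\circ\rho$ for an automorphism $\alpha$ with $\alpha(\B_X)\subseteq\B_{X^R}$, we speak of a \emph{QCA dilation} of range $R$. The dilations considered in \cite{PC} are of this kind.

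Since $\delta$ does not involve $E$, one can replace the product state of the ancillas by any other state and still have a dilation of range $R$. If $\alpha$ is instead the evolution, for a finite time, under a bounded interaction of finite range, the Lieb--Robinson bound (\cite{LR}) shows that the dilation is quasi-local.

\begin{lemma}\label{basic}
For every dilation, $E(\rho(a)z\rho(b))=aE(z)b$ for $a,b\in\A$ and $z\in\B$. The channels that have a dilation of range $R$ form a convex set, and each of them is causal of range $R$.
\end{lemma}
\begin{proof}
Since $E\circ\rho=id$, the algebra $\rho(\A)$ lies in the multiplicative domain of $E$ (\cite[Chapter 3]{Pau}). This gives the first statement. If $\delta(R)=0$, it follows that $\Phi(\A_X)$ commutes with $\A_{\{j\}}$ for every $j\notin X^R$, so $\Phi(\A_X)\subseteq\A_{X^R}$. For convexity, take the direct sum of the algebras and of the homomorphisms, and the convex combination of the maps $E$.
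\end{proof}

\section{A locality preserving channel generated by a single tensor}\label{constr}

Let $S=G$ be the group of permutations of $\{0,1,2\}$, so that $d=6$. Fix three distinct elements $e_0,e_1,e_*$ of $S$. Given an input configuration $x\in S^\Lambda$, we call a site $i$ a \emph{marker with bit $s$} if $x_i=e_s$, $s\in\{0,1\}$. A \emph{segment} of $x$ is an arc $J=(i,j]=\{i+1,\ldots,j\}$ such that $i$ and $j$ are markers and there is no marker strictly between them. (On a cycle with exactly one marker, the whole cycle is a segment, with $i=j$.) If $i$ has bit $s$ and $j$ has bit $t$, put $c_J=st\in\{0,1\}$. For $g\in G^\Lambda$ write $g_J=g_{i+1}\cdots g_j$.

We define a probability measure $P(\cdot|x)$ on $G^\Lambda$. On each segment $J$ the variables $g_k$, $k\in J$, are uniformly distributed subject to the condition
\begin{equation}\label{cond}
g_J(0)=c_J,
\end{equation}
and different segments are independent. On $\Z$, the sites that lie in no segment carry independent uniform variables. On $\Z_N$, the segments cover the cycle unless there are no markers, and in that case we take the uniform measure on the set where $g_1\cdots g_N$ is the identity. Thus, on $\Z_N$,
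\begin{equation}\label{P}
P(g|x)=\begin{cases}6^{-N}\prod_J 3\,[g_J(0)=c_J]&\text{if $x$ has a marker},\\
6^{-N}\cdot 6\,[g_1\cdots g_N=id]&\text{otherwise},\end{cases}
\end{equation}
where $[\,\cdot\,]$ is $1$ if the statement holds and $0$ if not.

For $a\in\A_X$ let $\Phi(a)$ be the function
$$x\mapsto\int\langle g|a|g\rangle\,dP(g|x),$$
viewed as a diagonal operator. We write $\Phi_N$ for this map when $\Lambda=\Z_N$ and $\Phi_\infty$ when $\Lambda=\Z$.

\begin{proposition}\label{lp}
The maps $\Phi_N$ and $\Phi_\infty$ are translation invariant channels, and they are locality preserving of range $1$.
\end{proposition}
\begin{proof}
When all the other factors are fixed, a product in $G$ is a bijective function of the remaining factor. Hence, if one site of a segment is omitted, the other variables in that segment are independent and uniform. The same holds for a cycle without markers. So, for a finite set $X\neq\Lambda$, the marginal of $P(\cdot|x)$ on $X$ is
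\begin{equation}\label{marg}
P_X(g|x)=6^{-|X|}\prod_{J\subseteq X}3\,[g_J(0)=c_J],
\end{equation}
where the product is over the segments of $x$ contained in $X$. These segments and the numbers $c_J$ are determined by the restriction of $x$ to $X^1$. Thus $\Phi(\A_X)\subseteq\A_{X^1}$. The map $\Phi$ is the composition of the expectation onto the diagonal with a positive unital map of $C(S^\Lambda)$, so it is a channel. It clearly commutes with translations.

Suppose that $X$ and $Y$ are nonempty and $X^1\cap Y^1=\emptyset$. Then $X\cup Y\neq\Lambda$, and an arc contained in $X\cup Y$ is contained in $X$ or in $Y$. By (\ref{marg}), $P_{X\cup Y}=P_XP_Y$. For $a\in\A_X$ and $b\in\A_Y$ we have $\langle g|ab|g\rangle=\langle g|a|g\rangle\langle g|b|g\rangle$, and so $\Phi(ab)=\Phi(a)\Phi(b)$.
\end{proof}

\begin{proposition}\label{tensor}
The sequence $(\Phi_N)_{N\geq1}$ is generated by a single tensor of bond dimension $6$.
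\end{proposition}
\begin{proof}
Let $v_0,v_1,v_2$ be unit vectors in $\mathbb{R}^2$ with pairwise inner products $-1/2$, and let $\gamma$ be the representation of $G$ given by $\gamma(g)v_c=v_{g(c)}$. Put
$$\lambda=1\oplus\mathrm{sgn}\oplus\gamma\oplus\gamma.$$
This is the regular representation of $G$, so $\Tr\,\lambda(g)=6\,[g=id]$. In its space consider the vectors
$$\xi_0=(1,0,v_0,0),\qquad \xi_1=(1,0,0,v_0),\qquad \eta_s=(1,0,2v_0,2v_s)\quad(s=0,1).$$
For $s,t\in\{0,1\}$ and $g\in G$,
\begin{equation}\label{coef}
\eta_s^{T}\lambda(g)\xi_t=1+2\langle v_{g(0)},v_{st}\rangle=3\,[g(0)=st].
\end{equation}
Define
$$M(x,g)=\begin{cases}\frac16\lambda(g)\xi_s\eta_s^{T}&\text{if $x=e_s$, $s\in\{0,1\}$},\\ \frac16\lambda(g)&\text{otherwise}.\end{cases}$$
If $x\in S^N$ has a marker, the rank one factors split $\Tr(M(x_1,g_1)\cdots M(x_N,g_N))$ into $6^{-N}$ times a product of terms $\eta_s^{T}\lambda(g_J)\xi_t$, one for each segment $J$, where $s$ and $t$ are the bits at its ends. If $x$ has no marker, the trace is $6^{-N}\Tr\,\lambda(g_1\cdots g_N)$. By (\ref{coef}) and (\ref{P}), it equals $P(g|x)$ in both cases. Now take $M^{g,h}_{x,y}=[g=h]\,[x=y]\,M(x,g)$.
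\end{proof}

\begin{remark}\label{why}
Suppose one replaces (\ref{cond}) by the parity condition $\sum_{k\in J}g_k=st$ in $\Z_2$. The matrix $((-1)^{st})$ has rank two, so the analogue of (\ref{coef}) needs two copies of the sign representation. On a cycle without markers the trace is then $2^{-N}(1+2(-1)^{\sum g_k})$, which takes negative values. With $S_3$ we also need two copies of $\gamma$, but the regular representation has room for them.
\end{remark}

\section{Dilations of locality preserving channels}\label{nodil}

We start with an operator inequality of Tsirelson's type (\cite{Ts}). We make no attempt to optimize the constant. As usual, $|z|^2=z^*z$.

\begin{lemma}\label{bell}
In a unital $C^*$-algebra, let $a_{k,0},a_{k,1},b_k$ ($1\leq k\leq m$) be mutually commuting unitaries whose cubes are $I$, and let $u_k,v_k$ ($1\leq k\leq m$) be mutually commuting unitaries. Assume that
\begin{enumerate}
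\item[(i)] $|a_{k,0}-a_{k,1}|^2=3I$,
\item[(ii)] $u_k$ commutes with $b_k$, and $v_k$ commutes with $a_{k,0}$ and $a_{k,1}$,
\item[(iii)] $u_k$ and $v_k$ commute with $a_{l,0},a_{l,1},b_l$ for $l\neq k$.
\end{enumerate}
Put $w_{k,c}=I-\frac13|a_{k,c}-b_k|^2$ and, for $s,t\in\{0,1\}^m$, put $U_{s,t}=\prod_k u_k^{s_k}v_k^{t_k}$. Then the element
$$T=4^{-m}\sum_{s,t}U_{s,t}^*\Big(\prod_k w_{k,s_kt_k}\Big)U_{s,t}$$
satisfies $\norm{T}\leq(15/16)^m$.
\end{lemma}
\begin{proof}
Distinct cube roots of unity are at distance $\sqrt3$, so the $w_{k,c}$ are commuting projections.

Suppose first that $m=1$, and omit the index $k$. Represent the algebra faithfully on a Hilbert space, fix a unit vector $\psi$ and put $\varepsilon_{s,t}=\norm{(I-w_{st})U_{s,t}\psi}^2$. By (ii), and since $u$ and $v$ commute,
$$\sqrt{3\varepsilon_{s,t}}=\norm{U_{s,t}^*(a_{st}-b)U_{s,t}\psi}=\norm{u^{-s}a_{st}u^s\psi-v^{-t}bv^t\psi}.$$
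Consider the five vectors
$$u^*a_0u\psi,\qquad b\psi,\qquad a_0\psi,\qquad v^*bv\psi,\qquad u^*a_1u\psi.$$
The distances between consecutive ones are $\sqrt{3\varepsilon_{1,0}}$, $\sqrt{3\varepsilon_{0,0}}$, $\sqrt{3\varepsilon_{0,1}}$ and $\sqrt{3\varepsilon_{1,1}}$. By (i), the distance between the first and the last is $\sqrt3$. Hence $\sum\sqrt{\varepsilon_{s,t}}\geq1$, and the Cauchy--Schwarz inequality gives $\sum\varepsilon_{s,t}\geq1/4$. Therefore
$$\langle T\psi,\psi\rangle=1-\tfrac14\sum_{s,t}\varepsilon_{s,t}\leq\tfrac{15}{16}.$$

For general $m$, let $T_k$ be the element built in this way from the unitaries with index $k$, so that $0\leq T_k\leq\frac{15}{16}I$. By (iii),
$$(u_k^{s_k}v_k^{t_k})^*\,w_{k,s_kt_k}\,u_k^{s_k}v_k^{t_k}=U_{s,t}^*w_{k,s_kt_k}U_{s,t}$$
for all $s,t$ and $k$. For fixed $s$ and $t$, the right hand sides commute with each other. It follows that the $T_k$ commute and that $T=T_1\cdots T_m$.
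\end{proof}

To apply the lemma we fix some terminology. Let $S$ be any finite set, with chosen elements $e_0\neq e_1$ and $e_*$.

\begin{definition}
A test consists of two sites $i,j$, two finite sets $X,Y\subseteq\Lambda$, and functions $f_0,f_1:S^X\rightarrow\{0,1,2\}$ and $h:S^Y\rightarrow\{0,1,2\}$ such that $f_0\neq f_1$ at every point. A family of $m$ tests, indexed by $k$, is $R$-separated if the $2m$ sites $i_k,j_k$ are distinct, $i_k\notin Y_k^R$, $j_k\notin X_k^R$, and $i_k,j_k\notin(X_l\cup Y_l)^R$ for $l\neq k$.
\end{definition}

Given such a family and $s,t\in\{0,1\}^m$, let $\omega_{s,t}$ be the vector state of the configuration that has $e_{s_k}$ at $i_k$, $e_{t_k}$ at $j_k$, and $e_*$ at all other sites. Let $p_{s,t}\in\A$ be the indicator of the set where $h_k=f_{k,s_kt_k}$ for all $k$. The \emph{value} of a channel $\Psi$ is
$$\val(\Psi)=4^{-m}\sum_{s,t}\omega_{s,t}(\Psi(p_{s,t})).$$
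It is an affine function of $\Psi$. Since $\norm{2p_{s,t}-I}=1$, any two channels satisfy
\begin{equation}\label{dist}
\norm{\Phi-\Psi}\geq2\,|\val(\Phi)-\val(\Psi)|.
\end{equation}

\begin{proposition}\label{value}
\begin{enumerate}
\item[(1)] If $\Psi$ has a dilation of range $R$, then $\val(\Psi)\leq(15/16)^m$ for every $R$-separated family of $m$ tests.
\item[(2)] Suppose that $\Psi$ has a quasi-local dilation. Fix $m$ and, for each $R$, let $\val_R$ be the value for some $R$-separated family of $m$ tests. Then $\limsup_R\val_R(\Psi)\leq(15/16)^m$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $(\B,\pi,\rho,E)$ be the dilation and let $\zeta=e^{2\pi i/3}$. Write $F_j\in\A_{\{j\}}$ for the unitary that exchanges the basis vectors $e_0,e_1$ and fixes the others. Put
$$a_{k,c}=\pi(\zeta^{f_{k,c}}),\qquad b_k=\pi(\zeta^{h_k}),\qquad u_k=\rho(F_{i_k}),\qquad v_k=\rho(F_{j_k}),$$
and define $T$ as in Lemma~\ref{bell}. Then $\prod_kw_{k,s_kt_k}=\pi(p_{s,t})$, and Lemma~\ref{basic} gives
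$$\val(\Psi)=\omega_{0,0}(E(T))\leq\norm{T}.$$
Since $\pi$ and $\rho$ are $^*$-homomorphisms, all the hypotheses of Lemma~\ref{bell} hold, except possibly (ii) and (iii). The commutators in (ii) and (iii) have norm at most $\delta(R)$, because the family is $R$-separated. This proves (1).

In (2), each of these elements is a sequence indexed by $R$. Their classes in $\ell^\infty(\B)/c_0(\B)$ satisfy all the hypotheses of Lemma~\ref{bell}. The norm of the class of $(T_R)$ is $\limsup_R\norm{T_R}$, and (2) follows.
\end{proof}

\begin{theorem}\label{main}
Let $\Phi_N$ and $\Phi_\infty$ be the channels of Section~\ref{constr}.
\begin{enumerate}
\item[(1)] If $R\geq1$ and $\Psi$ is a channel on $\Z_N$ that has a dilation of range $R$, then
$$\norm{\Phi_N-\Psi}\geq2-2(15/16)^{\lfloor N/(3R+2)\rfloor}.$$
In particular, $\Phi_N$ has no dilation of range $R$ when $N\geq3R+2$.
\item[(2)] If $\Psi$ is a channel on $\Z$ that has a quasi-local dilation, then $\norm{\Phi_\infty-\Psi}=2$.
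\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $m=\lfloor N/(3R+2)\rfloor$; we may assume that $m\geq1$. For $1\leq k\leq m$ put
$$i_k=(k-1)(3R+2),\qquad j_k=i_k+2R+1,$$
$$X_k=(i_k,i_k+R],\qquad Y_k=(i_k+R,j_k].$$
Write $g_{X_k}$ and $g_{Y_k}$ for the ordered products over these arcs, and define
$$f_{k,c}(g)=g_{X_k}^{-1}(c)\quad(c=0,1),\qquad h_k(g)=g_{Y_k}(0).$$
Since $g_{X_k}$ is a permutation, $f_{k,0}\neq f_{k,1}$ everywhere.

Going forward along the cycle, it takes $R+1$ steps to get from $i_k$ to $Y_k$, and $R+1$ steps to get from $X_k$ to $j_k$. It takes at least $R+1$ steps to get from $j_k$ to the next of the sites $i_l$. So the family is $R$-separated.

In the configuration that defines $\omega_{s,t}$, the arc $J=X_k\cup Y_k$ is a segment with $c_J=s_kt_k$. Condition (\ref{cond}) reads $g_{X_k}g_{Y_k}(0)=s_kt_k$, that is, $h_k=f_{k,s_kt_k}$. Hence $\val(\Phi_N)=1$, and the estimate follows from Proposition~\ref{value} and (\ref{dist}).

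(2) On $\Z$ the same tests can be defined for all $m$ and $R$, and $\Phi_\infty$ has value $1$ for each of these families. Proposition~\ref{value}(2) gives $\norm{\Phi_\infty-\Psi}\geq2-2(15/16)^m$ for every $m$.
\end{proof}

This settles the first question of \cite{PC} in every dimension.

\begin{corollary}
For every $\nu\geq1$ there are translation invariant channels on the lattices $\Z_N^\nu$ that are locality preserving of range $1$, are tensor networks of bond dimension at most $6$, and have no dilation of range $R$ for $1\leq R\leq(N-2)/3$. Thus the inclusion $\mathrm{dQC}\subseteq\mathrm{LPQC}\cap\mathrm{tnQC}$ of \cite{PC} is strict.
\end{corollary}
\begin{proof}
Take the tensor product of copies of $\Phi_N$, one on each line parallel to the first axis. The first two properties follow from Propositions~\ref{lp} and \ref{tensor}, applied line by line. The proof of Proposition~\ref{value}(1) does not depend on the lattice, and the tests used above remain $R$-separated when they are placed on one of the lines.
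\end{proof}

Next we show that the order of the exponent in Theorem~\ref{main} cannot be improved by any choice of the example.

\begin{proposition}\label{sharp}
Let $\Phi$ be a locality preserving channel of range $r$ on $\Z_N$, and let $R\geq1$. Then there is a channel $\Psi$, with a QCA dilation of range $R$, such that
$$\norm{\Phi-\Psi}_{cb}\leq2-2d^{-4r\lceil N/R\rceil}.$$
\end{proposition}
\begin{proof}
Divide the cycle into $m=\lceil N/R\rceil$ arcs $J_1,\ldots,J_m$ with at most $R$ sites each. Let $Z$ be the set of sites $i$ for which $\{i\}^r$ is not contained in the arc of $i$. Then $|Z|\leq2rm$. Let $E_Z$ be the trace preserving conditional expectation onto $\A_{\Lambda\setminus Z}$, and put $\Psi=\Phi\circ E_Z$.

The map $E_Z$ is the average of the conjugations by the $d^{2|Z|}$ Weyl (generalized Pauli) unitaries of $\A_Z$, one of which is $I$. So $\Psi=q\Phi+(1-q)\Phi'$, where $q=d^{-2|Z|}$ and $\Phi'$ is a channel. This gives the estimate.

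Since $(J_k\setminus Z)^r\subseteq J_k$, the map $\Psi$ sends $\A_{J_k}$ into itself, and $\Psi(a_1\cdots a_m)=\Psi(a_1)\cdots\Psi(a_m)$ for $a_k\in\A_{J_k}$. Thus $\Psi$ is a tensor product of channels on the arcs. By Stinespring's theorem, each factor is dilated by a unitary acting on its arc and on ancillas $K_i=\C^{d^2}$ at the sites of that arc. The product of these unitaries gives a QCA dilation of range $R$.
\end{proof}

We say that the sequence $(\Phi_N)$ has a \emph{purification generated by a single tensor} if there are a finite set $L$, an integer $D$ and $D\times D$ matrices $C_x^{\kappa}$ ($x\in S$, $\kappa\in S\times L$) such that the operators
$$V_N|x\rangle=\sum_{\kappa\in(S\times L)^N}\Tr(C_{x_1}^{\kappa_1}\cdots C_{x_N}^{\kappa_N})\,|\kappa\rangle$$
satisfy $\Phi_N(a)=V_N^*(a\otimes I)V_N$ for all $N\geq1$. The first step in the next proof is the nilpotency argument that is used for matrix product unitaries in \cite{CPSV}.

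\begin{proposition}\label{purif}
The sequence $(\Phi_N)$ of Section~\ref{constr} has no purification generated by a single tensor, for any $L$ and $D$.
\end{proposition}
\begin{proof}
Suppose that it has one. Put $n=D^2$ and let $W_{x,y}=\sum_\kappa\overline{C_x^\kappa}\otimes C_y^\kappa$, acting on $\C^n$. Since $V_N^*V_N=I$,
$$\Tr(W_{x_1,y_1}\cdots W_{x_N,y_N})=\prod_i[x_i=y_i],\qquad N\geq1.$$
The $W_{x,y}$ define a representation of a free algebra. It has the same character as the direct sum of the one dimensional representation $(x,y)\mapsto[x=y]$ and $n-1$ one dimensional representations in which all the generators vanish. Hence it has the same composition factors. So there are invariant subspaces $H_1\subseteq H_2$ such that $W_{x,y}$ acts on $H_2/H_1$ as the scalar $[x=y]$, while every product of $n$ generators vanishes on $H_1$ and has its range in $H_2$. For any two such products $W'$ and $W''$ we get
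\begin{equation}\label{nil}
W'W_{x,y}W''=[x=y]\,W'W''.
\end{equation}

Let $N=4n+2$ and fix a site $i$. Let $O$ be an operator on $\ell^2(S\times L)^{\otimes N}$ that is supported outside $\{i\}^n$. The matrix entries of $V_N^*OV_N$ have the form $\Tr(W'W_{x_i,y_i}W''Q)$, where $W'$, $W''$ and $Q$ do not depend on $x_i$ and $y_i$. By (\ref{nil}), $V_N^*OV_N$ commutes with $\A_{\{i\}}$. Thus, with $F_i$ as in the proof of Proposition~\ref{value}, the isometries $V_N$ and $V_NF_i$ compress all these operators $O$ in the same way. By the uniqueness part of Stinespring's theorem (in finite dimensions), there is a unitary $\tilde F_i$, supported on $\{i\}^n$, with $V_NF_i=\tilde F_iV_N$.

Now take the first test in the proof of Theorem~\ref{main}, with $R=n$. Its sites are $0$ and $2n+1$. The sets $\{0\}^n$ and $\{2n+1\}^n$ are disjoint, and they contain $X$ and $Y$ respectively. So Lemma~\ref{bell} applies, with $m=1$, to $u=\tilde F_0$, $v=\tilde F_{2n+1}$, $a_c=\zeta^{f_c}\otimes I$ and $b=\zeta^h\otimes I$. It gives
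$$1=\val(\Phi_N)=\omega_{0,0}(V_N^*TV_N)\leq15/16,$$
which is absurd.
\end{proof}

\section{One-dependent processes}

In this section $\Lambda=\Z$. A stationary probability measure $\mu$ on $S^\Z$ is \emph{one-dependent} if the coordinates with negative indices are independent of those with positive indices. Applying this repeatedly, one sees that the restrictions to any family of pairwise non-adjacent intervals are independent. Let $\omega_\mu$ be the state of $\A$ obtained by composing $\mu$ with the expectation onto the diagonal. Then $a\mapsto\omega_\mu(a)I$ is a locality preserving channel of range $1$.

This channel trivially has a dilation in the sense of Definition~\ref{dil}, since the ancillas may be prepared in the state $\omega_\mu$. The question is whether it has a product dilation. If it does, then, on feeding it a fixed configuration, we see that $\mu$ has the following property.

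\begin{definition}
A probability measure $\mu$ on $S^\Z$ is a quantum block factor of range $R$ if there are Hilbert spaces $K_i$ with unit vectors $\Omega_i$, and a unital $^*$-representation $\pi$ of $C(S^\Z)$ on the infinite tensor product $\bigotimes_i(K_i,\Omega_i)$, such that
\begin{enumerate}
\item[(i)] if $f$ depends only on the coordinates in a finite set $X$, then $\pi(f)$ acts only on the factors in $X^R$, and
\item[(ii)] $\mu(f)=\langle\pi(f)\Omega,\Omega\rangle$ for all $f$, where $\Omega=\bigotimes_i\Omega_i$.
\end{enumerate}
\end{definition}

Classical block factors of independent sequences are examples (with $K_i=L^2[0,1]$). So are the outcomes of on-site measurements made after a local circuit of finite depth has acted on a product state.

Let $S=\{0,1\}^3$, write the letter at $i$ as $(m_i,z_i,y_i)$, and fix $0<\theta\leq1$. The bits $m_i$ and $z_i$ are taken independent and uniform. We now call $i$ a marker if $m_i=1$, and define segments as before. Almost surely they partition $\Z$. For a segment $J=(i,j]$ put
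$$Q_J=\sum_{k=1}^{\lfloor|J|/2\rfloor}z_{i+k}\,z_{j+1-k}.$$
Given $m$ and $z$, the words $(y_k)_{k\in J}$ are independent for different segments, with distributions
\begin{equation}\label{law}
2^{-|J|}\Big(1+\theta^{|J|}(-1)^{Q_J+\sum_{k\in J}y_k}\Big).
\end{equation}
This defines a stationary measure $\mu_\theta$ on $S^\Z$. If $\theta<1$, every finite word has positive probability.

There are no inputs now, so Lemma~\ref{bell} does not apply. Instead we use a factorization through Hilbert space, as in \cite{Ts}, together with the fact that Hadamard matrices have large factorization norm. The latter is a standard tool in communication complexity (\cite{LS}).

\begin{theorem}\label{process}
The measure $\mu_\theta$ is one-dependent. If a quantum block factor of range $R\geq1$ has the same marginal as $\mu_\theta$ on $[-n,n]$, then
$$2^{9R}\geq(\sqrt2\,\theta^2)^n.$$
In particular, for $2^{-1/4}<\theta\leq1$, the measure $\mu_\theta$ is not a quantum block factor of any range, and the channel $a\mapsto\omega_{\mu_\theta}(a)I$ has no product dilation.
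\end{theorem}
\begin{proof}
Write $\mu=\mu_\theta$. Under (\ref{law}), any proper subset of the bits $y_k$, $k\in J$, consists of independent uniform bits. Apply this to the segment that contains $0$. It shows that, given $(m,z)$, the sequences $(y_k)_{k<0}$ and $(y_k)_{k>0}$ are independent. The conditional law of the first depends only on $(m_k,z_k)_{k<0}$, and that of the second depends only on $(m_k,z_k)_{k\geq0}$. These two families are independent, so $\mu$ is one-dependent.

The inequality is trivial for $n\leq2R$, so let $l=n-2R\geq1$. For $\alpha,\beta\in\{0,1\}^l$, let $p_\alpha$ be the indicator of the event
$$m_{-n}=1,\qquad m_i=0\ \ (-n<i\leq-2R),\qquad z_{1-2R-k}=\alpha_k\ \ (1\leq k\leq l),$$
and let $q_\beta$ be the indicator of the event
$$m_n=1,\qquad m_i=0\ \ (2R<i<n),\qquad z_{2R+k}=\beta_k\ \ (1\leq k\leq l).$$
Put
$$f_\alpha=p_\alpha\cdot[\,m_i=z_i=0\text{ for }-2R<i\leq0\,]\cdot(-1)^{\sum_{-n<i\leq0}y_i},$$
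$$h_\beta=q_\beta\cdot[\,m_i=z_i=0\text{ for }0<i\leq2R\,]\cdot(-1)^{\sum_{0<i\leq n}y_i}.$$
The event $f_\alpha h_\beta\neq0$ depends only on $(m,z)$ and has probability $2^{-8R}\mu(p_\alpha)\mu(q_\beta)$. On this event $J=(-n,n]$ is a segment, and $Q_J=\sum_{k=1}^nz_{1-k}z_k=\alpha\cdot\beta$. By (\ref{law}),
\begin{equation}\label{had}
\mu(f_\alpha h_\beta)=2^{-8R}\theta^{2n}(-1)^{\alpha\cdot\beta}\mu(p_\alpha)\mu(q_\beta).
\end{equation}

Now let $\pi$ and $\Omega$ define a quantum block factor of range $R$ that agrees with $\mu$ on $[-n,n]$. Group the sites into the three sets $(-\infty,-R]$, $(-R,R]$ and $(R,\infty)$. Write the Hilbert space accordingly as $H_-\otimes H_0\otimes H_+$, with $\Omega=\psi_-\otimes\psi_0\otimes\psi_+$. Then $\pi(p_\alpha)$ acts on $H_-$ and $\pi(f_\alpha)$ on $H_-\otimes H_0$, while $\pi(q_\beta)$ acts on $H_+$ and $\pi(h_\beta)$ on $H_0\otimes H_+$.

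Let $A_\alpha\in B(H_0)$ be the compression of $\pi(f_\alpha)$ by $\psi_-$, and let $B_\beta\in B(H_0)$ be the compression of $\pi(h_\beta)$ by $\psi_+$. These operators are selfadjoint. From $-p_\alpha\leq f_\alpha\leq p_\alpha$ we get $\norm{A_\alpha}\leq\mu(p_\alpha)$, and similarly $\norm{B_\beta}\leq\mu(q_\beta)$. Since $\pi(f_\alpha)$ does not act on $H_+$ and $\pi(h_\beta)$ does not act on $H_-$,
$$\mu(f_\alpha h_\beta)=\langle\pi(f_\alpha)\pi(h_\beta)\Omega,\Omega\rangle=\langle A_\alpha B_\beta\psi_0,\psi_0\rangle.$$
The vectors $\xi_\alpha=A_\alpha\psi_0/\mu(p_\alpha)$ and $\eta_\beta=B_\beta\psi_0/\mu(q_\beta)$ have norm at most $1$, and (\ref{had}) becomes
$$\langle\eta_\beta,\xi_\alpha\rangle=2^{-8R}\theta^{2n}(-1)^{\alpha\cdot\beta}.$$
The $2^l\times2^l$ matrix $((-1)^{\alpha\cdot\beta})$ has norm $2^{l/2}$. Therefore
$$4^l\,2^{-8R}\theta^{2n}=\sum_{\alpha,\beta}(-1)^{\alpha\cdot\beta}\langle\eta_\beta,\xi_\alpha\rangle\leq2^{l/2}\,2^l.$$
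Substituting $l=n-2R$ completes the proof.
\end{proof}

\begin{remark}
By (\ref{had}), the correlations of $\mu_\theta$ across a cut have infinite rank, so $\omega_{\mu_\theta}$ has no finite bond dimension. We do not know whether there is an example as in Theorem~\ref{process} that has one.
\end{remark}

\section{Convex and affine combinations of dilatable channels}

We return to the cycle. Let $N=2n$ and $S=\{0,1\}$. Let $\Gamma_N$ be the channel that measures the input configuration $x$ and prepares a configuration $y$, uniformly distributed subject to
$$y_i+y_{i+n}=x_ix_{i+n}\pmod 2,\qquad i\in\Z_N.$$
This is the box of \cite{PR}, used as in \cite{BGNP}, on every pair of antipodal sites. Each bit $y_i$ is uniform, and different pairs are independent. So the marginal on a set $X$ depends only on the inputs in $X$. Thus $\Gamma_N$ is translation invariant and causal of range $0$.

\begin{theorem}\label{convex}
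Let $\Psi$ be a convex combination of channels, each of which is locality preserving of range $R$ or has a dilation of range $R$. Then
$$\norm{\Gamma_N-\Psi}\geq2-2(15/16)^{\lfloor N/(4R+2)\rfloor}.$$
\end{theorem}
\begin{proof}
Let $m=\lfloor N/(4R+2)\rfloor$, which we may assume to be positive. Take $e_0=e_*=0$ and $e_1=1$. For $1\leq k\leq m$ put $i_k=(k-1)(2R+1)$, $j_k=i_k+n$, $X_k=\{i_k\}$ and $Y_k=\{j_k\}$. Let $f_{k,c}=y_{i_k}+c\bmod2$ and $h_k=y_{j_k}$. The $2m$ sites are at mutual distances greater than $2R$, so the family is $R$-separated. Clearly $\val(\Gamma_N)=1$.

In view of (\ref{dist}) and Proposition~\ref{value}, it is enough to show that a locality preserving channel $\Psi'$ of range $R$ has value at most $(15/16)^m$. The $R$-neighbourhoods of the $2m$ sites are disjoint, and $\omega_{s,t}$ is a product state. So, in the state $\omega_{s,t}\circ\Psi'$, the bits at these sites are independent. Moreover, the law of $y_{i_k}$ depends only on $s_k$, and the law of $y_{j_k}$ depends only on $t_k$. Hence $\val(\Psi')$ is a product of $m$ factors, one for each test.

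Each factor is an average, over pairs of functions $a,b:\{0,1\}\rightarrow\Z_2$, of the proportion of the four equations $a(s)+b(t)=st$ that hold. The sum of these equations is $0=1$, so at most three of them hold. Thus $\val(\Psi')\leq(3/4)^m$.
\end{proof}

By an affine combination we mean a finite linear combination with real coefficients whose sum is $1$.

\begin{theorem}\label{affine}
A channel on $\Z_N$ is causal of range $r$ if and only if it is an affine combination of channels that have product dilations of range $r$. These channels can be chosen to have QCA dilations of range $2r$.
\end{theorem}
\begin{proof}
One direction follows from Lemma~\ref{basic}, since causality is a linear condition.

For the other, we first describe a supply of dilatable channels. Suppose that the sets $Y_i\subseteq\{i\}^r$ ($i\in\Z_N$) are pairwise disjoint, possibly empty, and that $\Psi_i:\A_{\{i\}}\rightarrow\A_{Y_i}$ are unital CP maps. Put $\Psi=\bigotimes_i\Psi_i$. Let the ancilla at $i$ consist of a register $\ell^2(S)$ and a sufficiently large finite dimensional work space. By Stinespring's theorem there is a unitary $U_i$, acting on the spins in $Y_i$ and on the ancilla at $i$, that writes the output of $\Psi_i$ into this register. The $U_i$ act on different tensor factors. Apply all of them, and then exchange each register with the spin at its site. This is a QCA dilation of $\Psi$ of range $2r$. It maps $\A_{\{i\}}$ into $\B_{\{i\}^r}$, so it is also a product dilation of range $r$.

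Write $\tau$ for the normalized trace. Choose a $\tau$-orthogonal basis $\sigma_0=I,\sigma_1,\ldots,\sigma_{d^2-1}$ of $B(\ell^2(S))$ consisting of selfadjoint contractions. For a multi-index $p$ put $\sigma_p=\bigotimes_i\sigma_{p_i}$ and $\mathrm{supp}\,p=\{i:p_i\neq0\}$. Let $\Theta_{p,q}(a)=\tau(\sigma_pa)\sigma_q$. If $\Phi$ is a causal channel of range $r$, then
$$\Phi=\Theta_{0,0}+\sum_{p\neq0}\ \sum_{\mathrm{supp}\,q\subseteq(\mathrm{supp}\,p)^r}c_{p,q}\Theta_{p,q}$$
with real coefficients $c_{p,q}$. The channel $\Theta_{0,0}$ has the form described above, with all $Y_i$ empty. So it suffices to write each of the other $\Theta_{p,q}$ as a real linear combination of such channels, with coefficients whose sum is $0$.

Fix $p$ and $q$, and let $X=\mathrm{supp}\,p$. Partition $\mathrm{supp}\,q$ into sets $Y_i\subseteq\{i\}^r$, $i\in X$, and put $Q_i=\bigotimes_{j\in Y_i}\sigma_{q_j}$. For $\epsilon\in\{1,-1\}^X$ and $i\in X$ define
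\begin{align*}
\Psi_i^\epsilon(a)&=\tau(a)I+\epsilon_i\tau(\sigma_{p_i}a)Q_i\\
&=\tau((I+\sigma_{p_i})a)\frac{I+\epsilon_iQ_i}2+\tau((I-\sigma_{p_i})a)\frac{I-\epsilon_iQ_i}2.
\end{align*}
The first expression shows that this map is unital, and the second that it is CP. For $i\notin X$ let $Y_i=\emptyset$ and $\Psi_i^\epsilon(a)=\tau(a)I$. Then
$$\Theta_{p,q}=2^{-|X|}\sum_\epsilon\Big(\prod_{i\in X}\epsilon_i\Big)\bigotimes_{i\in\Z_N}\Psi_i^\epsilon,$$
and the coefficients add up to $0$ because $X$ is not empty.
\end{proof}

\begin{remark}
The coefficients in Theorem~\ref{affine} may have to be exponentially large. Suppose that $\Phi_N=\sum_jc_j\Psi_j$, where $\Phi_N$ is the channel of Section~\ref{constr} and each $\Psi_j$ has a dilation of range $R\geq1$. Evaluating the tests of Theorem~\ref{main} on both sides gives $\sum_j|c_j|\geq(16/15)^{\lfloor N/(3R+2)\rfloor}$.
\end{remark}

\end{document}
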